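\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\F{\mathbf{F}}
\newcommand\E{\mathbf{E}}
\newcommand\I{\mathbf{I}}
\renewcommand\H{\mathbf{H}}
\newcommand\X{\mathcal{X}}
\newcommand\Y{\mathcal{Y}}
\newcommand\LL{\mathcal{L}}
\newcommand\ent{{\operatorname{ent}}}
\newcommand\codim{\operatorname{codim}}
\newcommand\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Splitting sumsets]{Splitting sumsets and the polynomial Bogolyubov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
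The polynomial Bogolyubov conjecture asserts that, for some fixed $k$, the $k$-fold sumset of a set of density $\alpha$ in $\F_2^n$ contains an affine subspace of codimension $O(\log(2/\alpha))$. We do not prove the conjecture. We show that it is equivalent to two statements that make no mention of subspaces.
\begin{enumerate}
\item For each $k$, it holds if and only if there is $\theta>0$ such that $k$-fold sumsets of sets of size $2^{(1-\theta)n}$ contain sumsets of $k+1$ sets whose sizes tend to infinity, however slowly.
\item Its usual form, with a linear subspace in $4A$, is equivalent to the case $\F_2^n$ of Green's question on polynomially large sets $S$ with $S^8\subseteq A^4$.
\end{enumerate}
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and statement of results}

\emph{Notation.} Logarithms and entropies are to base $2$. The letter $G$ denotes a finite-dimensional vector space over $\F_2$, and $\pi_W\colon G\to G/W$ is the quotient map by a subspace $W$. We write $kA$ for the $k$-fold sumset $A+\dots+A$. The \emph{codensity} of a non-empty set $A\subseteq G$ is
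\[ \delta(A)=\delta_G(A)\coloneqq\log\frac{|G|}{|A|}.\]
Implied constants are absolute unless a subscript indicates otherwise.

\subsection{Subspaces in iterated sumsets}

Green, Manners and Tao~\cite{gmt} recast the Polynomial Freiman--Ruzsa conjecture (PFR) over $\F_2$ in terms of entropy, and soon afterwards they proved it with Gowers~\cite{ggmt}. That theorem gives a subspace which overlaps substantially with a set of small doubling. The following stronger conjecture asks for a subspace lying entirely inside a bounded sumset; see~\cite[Problem 50]{green-problems} and~\cite[Conjecture 1]{hkl}.

\begin{conjecture}[Polynomial Bogolyubov]\label{pb}
There is an integer $k$ such that, whenever $A\subseteq\F_2^n$ has density $\alpha>0$, the set $kA$ contains an affine subspace of codimension $O(\log(2/\alpha))$.
\end{conjecture}

Sanders~\cite{sanders} found a subspace of codimension $O(\log^4(2/\alpha))$ in $4A$. The exponent was recently lowered to $3$ by Fei~\cite{fei} and by Hosseini, Kelley and Lovett~\cite{hkl}. The exponent $2$ was reached for $8A$ in~\cite{hkl}, and for $12A$ by Polcyn, Reiher and Schoen~\cite{prs}. It is also shown in~\cite{hkl} that almost periodicity in total variation cannot give the exponent $1$ for any fixed number of convolutions.

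Conjecture~\ref{pb} remains open, and this paper does not settle it. Our results are equivalences, in the spirit of those found for PFR in~\cite{gmt,green-tao,lovett}.

\subsubsection*{One extra summand}
A subspace is a sumset of as many large sets as one likes. Our main result is a converse: to obtain a subspace of the conjectured size, it is enough to be able to gain a single summand. Moreover, no bound is needed on the sizes of the new summands beyond their tending to infinity.

\begin{theorem}\label{main}
For each fixed $k\geq1$, the following are equivalent.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item There is $C$ such that, for every $A\subseteq\F_2^n$ of density $\alpha>0$, the set $kA$ contains an affine subspace of codimension at most $C\log(2/\alpha)$.
\item There is $C$ such that, for every $A\subseteq\F_2^n$ of density $\alpha>0$, the set $kA$ contains a translate of $(k+1)B$ for some $B$ of density at least $(\alpha/2)^C$.
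\item There is $\theta\in(0,1)$ with the following property. For every $t$ there is at least one $n$ such that every $A\subseteq\F_2^n$ with $|A|\geq2^{(1-\theta)n}$ satisfies
\[ B_1+\dots+B_{k+1}\subseteq kA\]
for some sets $B_1,\dots,B_{k+1}$ of size at least $t$.
\end{enumerate}
If \textup{(iii)} holds, then \textup{(i)} holds with $C=(2k/\theta)^{O(k)}$.
\end{theorem}

\begin{remark*}
Statement (iii) is a Tur\'an-type problem. By the theorem of Erd\H{o}s~\cite{erdos} on complete multipartite hypergraphs, the required sets exist for large $n$ whenever $\theta t^k<1$. The whole difficulty is to make $\theta$ independent of $t$. The same theorem shows that (iii) is unchanged if one only asks that $b_1+\dots+b_{k+1}\in kA$ for a fixed positive proportion of the tuples in $B_1\times\dots\times B_{k+1}$.
\end{remark*}

Since (i) is false for $k=2$, we obtain the following unconditional statement.

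\begin{corollary}\label{two}
For every $\theta\in(0,1)$ there is $t$ with the following property. For every $n$ there is $A\subseteq\F_2^n$, with $|A|\geq2^{(1-\theta)n}$, such that $A+A$ contains no sumset of three sets of size $t$.
\end{corollary}

\subsection{Approximate groups}

A $K$-approximate group is a symmetric set $A$, containing the identity, such that $A^2$ is covered by at most $K$ translates of $A$. A basic lemma, due to Sanders~\cite{sanders-bsg} and to Croot and Sisask~\cite{cs}, provides a large set $S$ with $S^8\subseteq A^4$. In the abelian case the argument of~\cite{sanders} gives $|S|\geq\exp(-O(\log^2K))|A|$ for $K\geq2$.

Green~\cite[Problem 29]{green-problems} asks whether one can have $|S|\geq K^{-O(1)}|A|$. This question makes sense in every group, and does not call for any algebraic structure. Over $\F_2$, nevertheless, it is the polynomial Bogolyubov conjecture for $4A$.

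\begin{theorem}\label{approx}
The following are equivalent. Here $K\geq2$, and $A$ ranges over the non-empty subsets of the spaces $\F_2^n$.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item If $A$ is a $K$-approximate group, then there is $S\subseteq A$ with $|S|\geq K^{-O(1)}|A|$ and $8S\subseteq4A$.
\item If $A$ has density $\alpha$, then $4A$ contains a linear subspace of codimension $O(\log(2/\alpha))$.
\item If $|A+A|\leq K|A|$, then $4A$ contains a linear subspace of size at least $K^{-O(1)}|A|$.
\end{enumerate}
\end{theorem}

The new implication is from (a) to (b), and its proof does not use the requirement $S\subseteq A$. The other implications are standard.

\subsection{Spending and recovering summands}

Both theorems are proved by alternating two operations. The first \emph{splits} $k$ summands into $2k$, and multiplies their codensity by a large constant. The second \emph{merges} these summands in pairs and passes to a subspace. Provided that merging more than repays the loss, the codensity decays geometrically while the number of summands stays equal to $k$.

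Since we have no control over the constant lost in splitting, merging must gain an arbitrarily large factor.

\begin{proposition}\label{merge}
Let $0<\eps\leq1$ and let $B\subseteq G$ be non-empty. Then there are a subspace $V\leq G$, a non-empty set $A'\subseteq V$ and $y\in G$ such that
\[ y+A'\subseteq2B,\qquad \delta_V(A')\leq\eps\,\delta(B),\qquad \codim V\leq(2/\eps)^{O(1)}\delta(B).\]
\end{proposition}

\begin{remark*}
We regard this proposition as a tool, and its proof is assembled from known ideas. It uses a form of the fibring identity of~\cite{gmt}, together with the four-variable ``endgame'' and the main theorem of~\cite{ggmt}. Running the endgame far from the regime of small doubling, and then combining the subspaces attached to different fibres, is an idea that we recall from work of Cohen~\cite{cohen} on sparse sets; see also Park~\cite{park}. A related deduction of mixing from PFR appears in~\cite{extractors}.
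\end{remark*}

\subsubsection*{Plan of the paper}
Section~\ref{sec-split} turns the bounded configurations in Theorem~\ref{main}(iii) into sets of polynomial density. Sections~\ref{sec-sources} and~\ref{sec-subspace} prove Proposition~\ref{merge}. Theorem~\ref{main} and Corollary~\ref{two} are deduced in Section~\ref{sec-main}, and Theorem~\ref{approx} in Section~\ref{sec-approx}. The results on entropy that we quote are stated in Appendix~\ref{app}.

\section{From bounded configurations to dense sets}\label{sec-split}

We apply the hypothesis (iii) to a random linear section of a high Cartesian power of $A$. A configuration can appear in most such sections only if it is plentiful in $kA$ itself.

\begin{proposition}\label{split}
Suppose that statement \textup{(iii)} of Theorem~\ref{main} holds for $k$ and $\theta$. Then for every $G$ and every non-empty $A\subseteq G$ there are a non-empty $B\subseteq G$ and $x\in G$ with
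\begin{equation}\label{split-eq}
x+(k+1)B\subseteq kA,\qquad \delta(B)\leq\frac{k+1}{\theta}\,\delta(A).
\end{equation}
\end{proposition}

\begin{proof}
Put $d\coloneqq\delta(A)$, and fix a real number $D>d/\theta$ and an integer $t\geq1$. Write $q\coloneqq(k+1)t$. Call an array $(v_{i,j})\in G^q$, indexed by $1\leq i\leq k+1$ and $1\leq j\leq t$, \emph{good} if $kA$ contains a translate of
\[ \sum_{i=1}^{k+1}\{0,v_{i,1},\dots,v_{i,t}\}.\]
Let $p_t$ be the proportion of arrays that are good. We claim that
\begin{equation}\label{pt}
p_t\geq2^{-Dq}.
\end{equation}

The dimension in (iii) must tend to infinity with the size of the sets $B_i$. Hence there are arbitrarily large $m$ such that the conclusion of (iii) holds in $\F_2^m$ with sets of size at least $2^q$. Take such an $m$ and put $N\coloneqq\lfloor m/D\rfloor$. Choose a linear map $L\colon\F_2^m\to G^N$ and a point $a\in G^N$, uniformly and independently, and set
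\[ A^*\coloneqq\{u\in\F_2^m : a+Lu\in A^N\}.\]
The points $a+Lu$ are uniform and pairwise independent. So $|A^*|$ has mean $2^{m-dN}$, and its variance is at most its mean. As $d/D<\theta$, we have $m-dN\geq(1-\theta)m+1$ for large $m$. By Chebyshev's inequality, for large $m$ the event $|A^*|\geq2^{(1-\theta)m}$ has probability at least $\frac12$.

On this event, $kA^*$ contains a sumset $B_1^*+\dots+B_{k+1}^*$ with $|B_i^*|\geq2^q$. Choose $b_i\in B_i^*$. Fewer than $q$ vectors span fewer than $2^q$ points, so we may greedily choose $e_{i,j}\in b_i+B_i^*$, for $1\leq j\leq t$, such that all $q$ vectors $e_{i,j}$ are linearly independent. Now $L(kA^*)$ lies in a translate of $(kA)^N$. Thus each of the $N$ coordinate projections of the array $(Le_{i,j})$ is good.

For a fixed linearly independent array $(e_{i,j})$, the vectors $Le_{i,j}$ are independent and uniform, so this last event has probability $p_t^N$. There are at most $2^{mq}$ such arrays, and therefore
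\[ \tfrac12\leq2^{mq}p_t^N.\]
Taking $N$th roots and letting $m\to\infty$ proves~\eqref{pt}.

Next, let $\Delta$ be the least value of $\delta(B_1)+\dots+\delta(B_{k+1})$ over the tuples of non-empty subsets of $G$ whose sumset has a translate in $kA$. There are at most $2^{(k+1)|G|}$ such tuples, and every good array lies in $B_1^t\times\dots\times B_{k+1}^t$ for one of them. Hence
\[ p_t\leq2^{(k+1)|G|}\,2^{-t\Delta}.\]
Compare this with~\eqref{pt}, and let first $t\to\infty$ and then $D\to d/\theta$. We find that $\Delta\leq(k+1)d/\theta$.

Finally, take a tuple attaining $\Delta$. For independent uniform $x_i\in G$, the set $B=\bigcap_i(x_i+B_i)$ has expected density $2^{-\Delta}$. Some choice of the $x_i$ therefore gives~\eqref{split-eq}.
\end{proof}

\section{Sums and fibres}\label{sec-sources}

For a $G$-valued random variable $Y$ and a subspace $W\leq G$, define
\[ D(Y;W)\coloneqq\codim W-\H(\pi_WY).\]
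If $W'\leq W$ then $\H(\pi_{W'}Y\mid\pi_WY)\leq\dim(W/W')$, and so
\begin{equation}\label{mono}
0\leq D(Y;W)\leq D(Y;W')\leq\dim G-\H(Y).
\end{equation}

A \emph{source} on $G$ is a pair $\X=(X,\Omega)$ of jointly distributed random variables, where $X$ is $G$-valued and $\Omega$ has finite range. We think of $\Omega$ as side information. The source is \emph{$\eta$-flat} if
\[ \codim W-\H(\pi_WX\mid\Omega)\leq\eta\codim W\qquad\text{for all } W\leq G.\]
The subspace $W$ here is not allowed to depend on $\Omega$.

Let $(X_i,\Omega_i)$ be independent copies of $\X$. Borrowing the notation of polar coding~\cite{arikan}, we define the two \emph{children} of $\X$ by
\[ \X^-\coloneqq\bigl(X_1+X_2,\ (\Omega_1,\Omega_2)\bigr),\qquad
\X^+\coloneqq\bigl(X_1,\ (\Omega_1,\Omega_2,X_1+X_2)\bigr).\]
Iterating, we obtain a \emph{descendant} $\X^w$ for every word $w$ in the two signs. Put
\[ a(\X)\coloneqq\dim G-\H(X\mid\Omega),\qquad b(\X)\coloneqq a(\X^-).\]
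By~\eqref{sum-lower} we have $0\leq b(\X)\leq a(\X)$. We shall show that flatness makes the ratio $b/a$ grow from one generation to the next. As the ratio cannot exceed $1$, it must have been small to begin with.

With four independent copies of $\X$, write
\begin{gather*}
T_1\coloneqq X_1+X_2,\qquad T_2\coloneqq X_1+X_3,\qquad T_3\coloneqq X_2+X_3,\\
S\coloneqq X_1+X_2+X_3+X_4,\qquad \vec\Omega\coloneqq(\Omega_1,\dots,\Omega_4),
\end{gather*}
and set $\iota(\X)\coloneqq\I(T_1:T_2\mid S,\vec\Omega)$.

\begin{lemma}\label{identities}
For every source $\X$ we have
\begin{align}
a(\X^-)+a(\X^+)&=2a(\X),\label{a-id}\\
b(\X^-)+b(\X^+)&=2b(\X)+\iota(\X).\label{b-id}
\end{align}
In particular, $a(\X^+)\leq2a(\X)$ and $b(\X^+)\geq b(\X)$.
\end{lemma}

\begin{proof}
The first identity is the chain rule. For the second, put
\begin{equation}\label{lambdas}
\Lambda\coloneqq(\Omega_1,\Omega_3,X_1+X_3),\qquad \Lambda'\coloneqq(\Omega_2,\Omega_4,X_2+X_4).
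\end{equation}
Then $(X_1,\Lambda)$ and $(X_2,\Lambda')$ are independent copies of $\X^+$, and $(\Lambda,\Lambda')$ carries the same information as $(T_2,S,\vec\Omega)$. Thus
\begin{align*}
b(\X^+)&=\dim G-\H(T_1\mid S,\vec\Omega)+\iota(\X),\\
b(\X^-)&=\dim G-\H(S\mid\vec\Omega).
\end{align*}
Adding these gives~\eqref{b-id}, because
\[ \H(T_1,S\mid\vec\Omega)=\H(X_1+X_2,X_3+X_4\mid\vec\Omega)=2\bigl(\dim G-b(\X)\bigr).\]
The last two assertions follow from $0\leq b(\X^-)\leq a(\X^-)=b(\X)$.
\end{proof}

\begin{lemma}\label{growth}
Let $0<\eps\leq1$. Suppose that $b(\X)\geq\eps\,a(\X)>0$ and that $\X^+$ is $\frac\eps8$-flat. Then $\iota(\X)\geq b(\X)/400$.
\end{lemma}

\begin{proof}
Abbreviate $a(\X),b(\X),\iota(\X)$ to $a,b,\iota$, and put $\gamma\coloneqq33\iota$. Suppose that the conclusion fails, so that $\gamma\leq b/12$.

We first attach a subspace to each pair of fibres. In the notation~\eqref{lambdas}, let $Y_\lambda$ and $Y'_{\lambda'}$ be independent, with the laws of $(X_1\mid\Lambda=\lambda)$ and $(X_2\mid\Lambda'=\lambda')$ respectively. Put $R_{\lambda,\lambda'}\coloneqq Y_\lambda+Y'_{\lambda'}$. This has the law of $T_1$ conditioned on the corresponding value of $(T_2,S,\vec\Omega)$. In what follows, entropies and distances are computed with the labels $\lambda,\lambda'$ held fixed, and $\E$ averages over independent labels with the law of $\Lambda$.

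Condition on $(S,\vec\Omega)$, apply~\eqref{bsg} to the pair $(T_1,T_3)$, whose sum is $T_2$, and average. Permuting the four copies of $\X$ shows that $\H(T_i\mid S,\vec\Omega)$ does not depend on $i$, and that $\I(T_1:T_3\mid S,\vec\Omega)=\iota$. Also, $T_3$ is a translate of $T_1$ once $T_2$ is known. Therefore
\[ \E\,d_\ent(R_{\lambda,\lambda'},R_{\lambda,\lambda'})\leq3\iota.\]
By~\eqref{pfr} there are subspaces $H=H_{\lambda,\lambda'}$ with $\E\,d_\ent(R_{\lambda,\lambda'},U_H)\leq\gamma/2$. It follows from~\eqref{sum-lower} and~\eqref{near} that
\begin{equation}\label{local}
\E\,\H(\pi_HY_\lambda)\leq\gamma,\qquad \E\,\H(\pi_HY'_{\lambda'})\leq\gamma,
\end{equation}
and that
\begin{equation}\label{local-codim}
\E\codim H\geq b(\X^+)-\gamma\geq b-\gamma.
\end{equation}

We now remove the dependence on $\lambda'$. Take independent labels $\lambda,\lambda'_1,\lambda'_2,\dots$, and define
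\[ W_j\coloneqq\bigcap_{i=1}^jH_{\lambda,\lambda'_i},\qquad c_j\coloneqq\E\codim W_j,\]
with $W_0=G$. The value of $\pi_{W_j}Y_\lambda$ is determined by its images modulo the $j$ subspaces being intersected. So $\E\,\H(\pi_{W_j}Y_\lambda)\leq j\gamma$ by~\eqref{local}, and~\eqref{mono} gives
\begin{equation}\label{cj}
c_j\leq a(\X^+)+j\gamma\leq\frac{2b}\eps+j\gamma.
\end{equation}
Let $r\coloneqq\lceil8/\eps\rceil\leq9/\eps$. Since $c_0=0$, there is $0\leq j<r$ with
\[ c_{j+1}-c_j\leq\frac{c_r}r\leq\frac b4+\gamma.\]
Write $W\coloneqq W_j$, $\lambda'\coloneqq\lambda'_{j+1}$ and $H\coloneqq H_{\lambda,\lambda'}$. As $W\cap H=W_{j+1}$, the dimension formula and~\eqref{local-codim} yield
\[ \E\codim(W+H)=\E\codim H-(c_{j+1}-c_j)\geq\frac{3b}4-2\gamma.\]
Using~\eqref{mono} and~\eqref{local} once more, we obtain
\begin{align*}
\E\,D(Y'_{\lambda'};W)&\geq\E\,D(Y'_{\lambda'};W+H)\\
&\geq\E\codim(W+H)-\E\,\H(\pi_HY'_{\lambda'})\geq\frac{3b}4-3\gamma\geq\frac b2.
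\end{align*}
On the other hand, $W$ is independent of $\lambda'$. We may therefore apply the flatness of $\X^+$ to each value of $W$, and~\eqref{cj} gives
\[ \E\,D(Y'_{\lambda'};W)\leq\frac\eps8\,c_j\leq\frac\eps8\Bigl(\frac{2b}\eps+\frac9\eps\cdot\frac b{12}\Bigr)<\frac b2.\]
This is a contradiction.
\end{proof}

\begin{corollary}\label{flat-cor}
Let $0<\eps\leq1$, and let $s$ be the least integer with $1.001^s\eps>1$. If $\X^w$ is $\frac\eps8$-flat for every word $w$ of length at most $s$, then $b(\X)\leq\eps\,a(\X)$.
\end{corollary}

\begin{proof}
Suppose not, so that $a(\X)>0$ and $b(\X)/a(\X)>\eps$. Let $\Y$ be any descendant of depth less than $s$ with $b(\Y)\geq\eps\,a(\Y)>0$. By Lemmas~\ref{identities} and~\ref{growth},
\[ \frac{b(\Y^-)+b(\Y^+)}{a(\Y^-)+a(\Y^+)}\geq1.001\,\frac{b(\Y)}{a(\Y)}.\]
A source with $a=0$ also has $b=0$. Hence one child of $\Y$ has $a>0$, and has ratio $b/a$ at least $1.001$ times that of $\Y$. Starting from $\X$ and repeating $s$ times, we reach a source with $b>a$, which is impossible.
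\end{proof}

\section{Passing to a subspace}\label{sec-subspace}

A single choice of subspace makes all the descendants in Corollary~\ref{flat-cor} flat simultaneously.

\begin{proof}[Proof of Proposition~\ref{merge}]
Let $X$ be uniform on $B$, and write $n\coloneqq\dim G$ and $d\coloneqq\delta(B)=n-\H(X)$. For each subspace $V$ fix a map $\sigma\colon G/V\to G$ choosing coset representatives, and consider the source
\[ \X_V\coloneqq\bigl(X+\sigma(\pi_VX),\ \pi_VX\bigr)\]
on $V$. It satisfies $a(\X_V)=\dim V-\H(X\mid\pi_VX)\leq d$.

We first describe its descendants. Let $w$ be a word of length $j$, put $N\coloneqq2^j$, and let $\vec X$ consist of $N$ independent copies of $X$. To $w$ we attach a linear form $\ell$ in $N$ variables over $\F_2$, and a space $\LL$ of such forms with $\ell\notin\LL$. For the empty word, take $\ell(x)=x$ and $\LL=0$. Given $(\ell,\LL)$ and a copy $(\ell',\LL')$ in new variables, appending the sign $-$ or $+$ produces, respectively,
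\[ (\ell+\ell',\ \LL+\LL')\qquad\text{or}\qquad(\ell,\ \LL+\LL'+\langle\ell+\ell'\rangle).\]
By induction, $\X_V^w$ is $\ell\vec X$ with side information $(\pi_V\vec X,\LL\vec X)$, up to a relabelling of the side information and a translation determined by it. The pair $(\ell,\LL)$ does not depend on $V$.

Put $q\coloneqq N-\dim\LL$ and
\[ F_w(V)\coloneqq q\codim V-\H(\pi_V\vec X\mid\LL\vec X).\]
Extend a basis of $\LL$ by forms $\ell_1=\ell,\ell_2,\dots,\ell_q$ to a basis of all forms. Once $\LL\vec X$ is known, $\pi_W\vec X$ carries the same information as $(\pi_W\ell_i\vec X)_{i\leq q}$. For $W\leq V$, the chain rule and subadditivity therefore give
\begin{align}
F_w(W)-F_w(V)&=q\dim(V/W)-\H\bigl((\pi_W\ell_i\vec X)_{i\leq q}\mid\pi_V\vec X,\LL\vec X\bigr)\nonumber\\
&\geq\dim(V/W)-\H\bigl(\pi_W\ell\vec X\mid\pi_V\vec X,\LL\vec X\bigr)\geq0.\label{increment}
\end{align}
Here we used that each $\pi_W\ell_i\vec X$ takes at most $|V/W|$ values when $\pi_V\vec X$ is fixed. In particular,
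\[ 0=F_w(G)\leq F_w(V)\leq F_w(\{0\})=qn-N(n-d)+\H(\LL\vec X)\leq Nd.\]

Let $s$ be as in Corollary~\ref{flat-cor}, and let $F$ be the sum of the $F_w$ over all words of length at most $s$. Then $0\leq F\leq4^{s+1}d$. Choose $V$ to maximise
\[ F(V)-\frac\eps8\codim V.\]
Comparison with $G$ shows that
\[ \codim V\leq\frac8\eps\,4^{s+1}d\leq(2/\eps)^{O(1)}d.\]
Comparison with any $W\leq V$ shows that $F(W)-F(V)\leq\frac\eps8\dim(V/W)$. By~\eqref{increment}, every $\X_V^w$ with $w$ of length at most $s$ is then $\frac\eps8$-flat as a source on $V$.

Corollary~\ref{flat-cor} now gives
\[ \dim V-\H(X_1+X_2\mid\pi_VX_1,\pi_VX_2)=b(\X_V)\leq\eps d.\]
So, for some values of $\pi_VX_1$ and $\pi_VX_2$, the conditioned sum $X_1+X_2$ has entropy at least $\dim V-\eps d$. Its support lies in $2B$ and in a single coset $y+V$, and we take $y+A'$ to be this support.
\end{proof}

\section{From one extra summand to a subspace}\label{sec-main}

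\begin{proof}[Proof of Theorem~\ref{main}]
To see that (i) implies (ii), take $B$ to be a subspace. To see that (ii) implies (iii), assume $C\geq1$ and take $\theta=1/(2C)$. The set $B$ then has size at least $2^{n/2-C}$.

Now assume (iii), and put $C_0\coloneqq1+(k+1)/\theta$. Let $A\subseteq G$ be non-empty, and let $B$ be given by Proposition~\ref{split}. By averaging, there is $u\in G$ such that $B'\coloneqq B\cap(u+A)$ has
\[ \delta(B')\leq\delta(B)+\delta(A)\leq C_0\,\delta(A).\]
For every $j\geq k$, the set $jA=kA+(j-k)A$ contains a translate of $(j+1)B'$. Apply this observation successively with $j=k,k+1,\dots,2k-1$, each time to the set just produced. We obtain $B''\subseteq G$ such that $kA$ contains a translate of $2kB''$, and $\delta(B'')\leq C_0^k\,\delta(A)$.

Next, apply Proposition~\ref{merge} to $B''$ with $\eps=\frac12C_0^{-k}$. This gives a subspace $V$ and a set $A'\subseteq V$ such that $kA$ contains a translate of $kA'$, and
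\begin{equation}\label{step}
\delta_V(A')\leq\tfrac12\delta_G(A),\qquad \dim(G/V)\leq M\,\delta_G(A),
\end{equation}
where $M=(2k/\theta)^{O(k)}$.

Repeat the construction with $(A',V)$ in place of $(A,G)$, and so on. We obtain subspaces $G=V_0\geq V_1\geq\cdots$ and sets $A_j\subseteq V_j$ such that $kA$ contains a translate of each $kA_j$, and
\[ \delta_{V_j}(A_j)\leq2^{-j}\delta(A),\qquad \dim(G/V_j)\leq2M\,\delta(A).\]
Only finitely many codensities can occur inside $G$, so $A_j=V_j$ for some $j$. Then $kA$ contains a translate of $V_j$, which proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{two}]
The assertion is the negation of (iii) for $k=2$, so it suffices to refute (i). This is done by the finite field version of Ruzsa's niveau sets~\cite{green-models,ruzsa}.

For large $n$, the set $A$ of vectors of Hamming weight at most $n/2-\sqrt n$ has density bounded away from zero. Every element of $A+A$ has weight at most $n-2\sqrt n$. An affine subspace of dimension $m$ projects onto some set of $m$ coordinates, and so contains a vector of weight at least $m$. Hence every affine subspace in $A+A$ has codimension at least $2\sqrt n$.
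\end{proof}

\section{Approximate groups}\label{sec-approx}

\begin{proof}[Proof of Theorem~\ref{approx}]
Suppose that (a) holds with $|S|\geq K^{-C}|A|$. We claim that for every non-empty $A\subseteq G$ there is a non-empty $B\subseteq G$ with
\begin{equation}\label{centred}
8B\subseteq4A,\qquad \delta(B)\leq(C+1)\delta(A).
\end{equation}
Translating $A$ does not change $4A$, so assume that $0\in A$. We may also assume that $n\coloneqq\dim G\geq1$. Put $d\coloneqq\delta(A)$.

For $N\geq2$, let $K\coloneqq\lceil nN2^{dN}\rceil$. The expected number of points of $G^N$ missed by $K$ random translates of $A^N$ is at most $2^{nN}e^{-nN}<1$. So $A^N$ is a $K$-approximate group, and (a) gives $S\subseteq G^N$ with
\[ 8S\subseteq(4A)^N,\qquad \delta(S)\leq(C+1)dN+O_{C,n}(\log N).\]
The coordinate projections $S_1,\dots,S_N$ of $S$ satisfy $8S_i\subseteq4A$ and $\sum_i\delta(S_i)\leq\delta(S)$. One of them thus has codensity at most $(C+1)d+o(1)$ as $N\to\infty$. Since $G$ has finitely many subsets,~\eqref{centred} follows.

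Apply Proposition~\ref{merge} to $B$ with $\eps=1/(2C+2)$. We obtain $V$ and $A'\subseteq V$ satisfying~\eqref{step}, now with $M$ depending only on $C$. No translation is needed this time, since
\[ 4A'=4(y+A')\subseteq8B\subseteq4A.\]
The iteration of Section~\ref{sec-main} therefore ends with a linear subspace in $4A$ of codimension at most $2M\delta(A)$. This proves (b).

Next assume (b), and let $|A+A|\leq K|A|$. We use Ruzsa's modelling argument. Let $W$ be a maximal subspace with $W\cap12A=\{0\}$, and write $\pi=\pi_W$. By maximality $G=W+12A$, so Pl\"unnecke's inequality gives $|G/W|\leq K^{12}|A|$. Because $2A\subseteq8A\subseteq12A$, the map $\pi$ is injective on $A$ and on $4A$.

By (b), the set $4\pi(A)$ contains a subspace $V$ with $|V|\geq K^{-O(1)}|A|$. Put $H\coloneqq4A\cap\pi^{-1}(V)$, so that $|H|=|V|$. Given $x,y\in H$, choose $z\in H$ with $\pi(z)=\pi(x+y)$. Then $x+y+z\in W\cap12A$, whence $x+y=z$. Thus $H$ is a subspace, and (c) holds.

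Finally assume (c), let $A$ be a $K$-approximate group, and let $H\subseteq4A$ be the resulting subspace. Since $|A+H|\leq|5A|\leq K^4|A|$, the set $A$ meets at most $K^4|A|/|H|$ cosets of $H$. Its intersection $S$ with one of them has size at least $K^{-4}|H|$, and $8S\subseteq H\subseteq4A$. This is (a).
\end{proof}

\appendix

\section{Results on entropy}\label{app}

We use freely the chain rule, subadditivity, and the non-negativity of the conditional mutual information $\I(X:Y\mid Z)$. For independent $G$-valued variables $X,Y$ we have
\begin{equation}\label{sum-lower}
\H(X+Y)\geq\max\bigl(\H(X),\H(Y)\bigr).
\end{equation}

\subsubsection*{Ruzsa distance}
If $X',Y'$ are independent copies of $X,Y$, set
\[ d_\ent(X,Y)\coloneqq\H(X'+Y')-\tfrac12\H(X)-\tfrac12\H(Y).\]
This is unchanged when either variable is translated. Let $U_H$ be uniform on a subspace $H$. By~\cite[Appendix A]{gmt},
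\begin{equation}\label{near}
\H(\pi_HX)\leq2d_\ent(X,U_H),\qquad |\H(X)-\dim H|\leq2d_\ent(X,U_H).
\end{equation}

\subsubsection*{The Balog--Szemer\'edi--Gowers inequality}
Let $X,Y$ be jointly distributed $G$-valued variables, and let $Z=X+Y$. By~\cite[Lemma A.2]{ggmt},
\begin{align}
\sum_z\mathbf{P}(Z=z)\,&d_\ent\bigl((X\mid Z=z),(Y\mid Z=z)\bigr)\nonumber\\
&\leq3\I(X:Y)+2\H(Z)-\H(X)-\H(Y).\label{bsg}
\end{align}

\subsubsection*{PFR}
By~\cite[Theorem 1.8]{ggmt}, for any $G$-valued $X,Y$ there is a subspace $H$ with $d_\ent(X,U_H)+d_\ent(Y,U_H)\leq11d_\ent(X,Y)$. We use only the case $X=Y$, which reads
\begin{equation}\label{pfr}
d_\ent(X,U_H)\leq\tfrac{11}2\,d_\ent(X,X).
\end{equation}

\begin{thebibliography}{99}

\bibitem{arikan} E. Ar{\i}kan, \emph{Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels}, IEEE Trans. Inform. Theory \textbf{55} (2009), 3051--3073.

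\bibitem{cohen} A. Cohen, preprint on sets of moderate doubling in $\F_2^n$ (cited from memory).

\bibitem{cs} E. Croot and O. Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. \textbf{20} (2010), 1367--1396.

\bibitem{erdos} P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{fei} Y. Fei, \emph{Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma}, arXiv:2611.38354.

\bibitem{ggmt} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025), 515--549; arXiv:2311.05762.

\bibitem{green-models} B. Green, \emph{Finite field models in additive combinatorics}, Surveys in Combinatorics 2005, London Math. Soc. Lecture Note Ser. \textbf{327}, 1--27.

\bibitem{green-problems} B. Green, \emph{100 open problems}, manuscript.

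\bibitem{gmt} B. Green, F. Manners and T. Tao, \emph{Sumsets and entropy revisited}, arXiv:2306.13403.

\bibitem{green-tao} B. Green and T. Tao, \emph{An equivalence between inverse sumset theorems and inverse conjectures for the $U^3$ norm}, arXiv:0906.3100.

\bibitem{hkl} K. Hosseini, Z. Kelley and S. Lovett, \emph{Improvements and barriers on the Bogolyubov--Ruzsa theorem}, arXiv:2612.03344.

\bibitem{lovett} S. Lovett, \emph{Equivalence of polynomial conjectures in additive combinatorics}, arXiv:1001.3356.

\bibitem{extractors} \emph{Low-error extractors}, arXiv:2612.49346.

\bibitem{park} J. Park, \emph{Dimension-free exponential entropy quotients over $\F_2$}, arXiv:2610.38525.

\bibitem{prs} J. Polcyn, C. Reiher and T. Schoen, \emph{The last Schoen theorem}, arXiv:2612.02101.

\bibitem{ruzsa} I. Z. Ruzsa, \emph{Arithmetic progressions in sumsets}, Acta Arith. \textbf{60} (1991), 191--202.

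\bibitem{sanders-bsg} T. Sanders, \emph{On a nonabelian Balog--Szemer\'edi-type lemma}, J. Aust. Math. Soc. \textbf{89} (2010), 127--132.

\bibitem{sanders} T. Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE \textbf{5} (2012), 627--655.

\end{thebibliography}

\end{document}
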